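\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\M}{\mathcal{M}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\newcommand{\Tor}{\operatorname{Tor}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Koszul homology of $F$-finite modules by a change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of characteristic $p>0$, let $R$ be $k[Y_1,\ldots,Y_d]$,
$k[[Y_1,\ldots,Y_d]]$ or a polynomial ring over the latter, and let $\M$ be
$F_R$-finite. For infinite $k$, Puthenpurakal proved that every
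$H_i(Y_1,\ldots,Y_r;\M)$ is $F$-finite over $R/(Y_1,\ldots,Y_r)$. We give a short
elementary proof, valid for all $k$. Sorting monomials by their exponents modulo
$p$ splits the Koszul complex into $p^r$ Koszul complexes. One is taken on
$Y_1^p,\ldots,Y_r^p$, and the others on sequences containing $1$. The theorem
follows from this and the flatness of Frobenius, with a formula for the
$F$-module structure.
\end{abstract}

\maketitle

\section{Introduction}

In characteristic zero, the Koszul homology of a holonomic module over the Weyl
algebra, taken on some of the variables, is holonomic in the remaining
variables; cf.\ \cite[Chapter 1]{Bjork}. Puthenpurakal \cite[Theorem 1.1]{P}
found an analogue in characteristic $p>0$ for the $F$-finite modules of
Lyubeznik \cite{Lyu}. It is a basic tool in the study of graded components of
local cohomology in \cite{P} and \cite{IP}. The aim of this note is to give a
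simpler proof. We also drop the assumption, made in \cite{P}, that the field is
infinite.

\begin{theorem}\label{main}
Let $k$ be any field of characteristic $p>0$, and suppose that $R$ is
\begin{enumerate}[\rm (i)]
\item $k[Y_1,\ldots,Y_d]$, or
\item $k[[Y_1,\ldots,Y_d]]$, or
\item $k[[Y_1,\ldots,Y_d]][X_1,\ldots,X_m]$.
\end{enumerate}
For $1\leq r\leq d$ put $\bY=Y_1,\ldots,Y_r$ and $\ov{R}=R/(\bY)$. If $\M$ is
$F_R$-finite, then $H_i(\bY;\M)$ is $F_{\ov{R}}$-finite for $0\leq i\leq r$.
More precisely, a generating morphism $M\to F_R(M)$ of $\M$ induces a generating
morphism $H_i(\bY;M)\to F_{\ov{R}}(H_i(\bY;M))$ of $H_i(\bY;\M)$.
\end{theorem}

We recover \cite[Corollaries 1.2 and 1.3]{P} in slightly sharper forms.

\begin{corollary}\label{cor-dim}
In cases {\rm (i)} and {\rm (ii)} take $r=d$. If $\M$ has a generating morphism
$M\to F_R(M)$ with $M$ finitely generated, then
\[
\dim_k H_i(\bY;\M)\leq \dim_k H_i(\bY;M)<\infty \quad\text{for all } i.
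\]
\end{corollary}

The graded statement needs no finiteness hypothesis.

\begin{corollary}\label{cor-graded}
Give $R=k[Y_1,\ldots,Y_d]$ its standard grading and take $r=d$. For every graded
$F_R$-module $\M$ we have $H_i(\bY;\M)_n=0$ for all $i$ and all $n\neq 0$.
\end{corollary}

The idea is visible in one variable. The ring $k[Y]$ has the basis
$1,Y,\ldots,Y^{p-1}$ over $k[Y^p]$. Multiplication by $Y$ sends each basis element
to the next, except that it sends the last to $Y^p\cdot 1$. So the Koszul complex
on $Y$ is the direct sum of the Koszul complex on $Y^p$ over $k[Y^p]$ and $p-1$
identity maps. Lemma \ref{split} makes this observation for $r$ variables at
once.

\begin{para}\textbf{Earlier work.}
The proof in \cite{P} is an induction on $r$. It treats the $(\bY)$-torsion
submodule of $\M$ by completion and differential operators. It treats the
quotient by the finiteness of associated primes and a general linear form, which
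is where $k$ must be infinite. None of these steps occurs below.

A second route comes from the theory of unit Frobenius modules. Emerton and Kisin
\cite[\S 6]{EK} show that derived pullback between smooth schemes preserves
complexes with $F$-finite cohomology, and Bhatt and Lurie \cite[\S 11]{BL} develop
the theory of such complexes over arbitrary $\mathbb{F}_p$-algebras. With the
derived categories removed, this route is as follows. Acyclicity of the Koszul
complex identifies $H_i(\bY;M)$ with $\Tor_i^R(\ov{R},M)$. By the balancing of
$\Tor$, this can be computed from a free resolution $P$ of $M$. One lifts the
generating morphism to $P\to F_R(P)$ by the comparison theorem, reduces modulo
$\bY$ and takes homology, using that Frobenius is flat on $R$ and on $\ov{R}$.
Given these tools that argument is also short, and it applies to any homomorphism
of regular rings. Our proof is more elementary: a change of basis replaces
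acyclicity, balancing and the comparison theorem, and no module is resolved. Its
only input beyond first properties of Koszul homology is the flatness of
Frobenius on $R$.

Sorting monomials by exponents modulo $p$ is borrowed from the usual proof of the
Cartier isomorphism for the de Rham complex \cite[Theorem 7.2]{Katz}. The same
monomial basis is used in \cite{LZZ} to make an adjunction for the Frobenius
functor explicit. The cases $i=0$ and $i=r$ of Proposition \ref{commute} go back
to \cite[1.3, 3.1]{Lyu} and \cite[\S 4]{P}, and the route just described gives
such an isomorphism for all $i$; our contribution is the direct proof. The final
passage to the limit is the argument of \cite[2.9]{Lyu}, stated abstractly in
\cite[Theorem 3.4]{P}. We write it out in full.
\end{para}

Section two fixes notation. In section three we show that Koszul homology commutes
with the Frobenius functor. Theorem \ref{main} is deduced in section four, and the
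corollaries in section five.

\section{Preliminaries}

This section recalls the definitions and introduces a subring of $R$. From now on
$R$, $\bY$ and $\ov{R}$ are as in Theorem \ref{main}.

\begin{para}\label{F-mod}\textbf{$F$-finite modules} (\cite[1.1, 1.9, 2.1]{Lyu}).
Let $A$ be a regular ring of characteristic $p$. The functor $F=F_A$ is extension
of scalars along the Frobenius map of $A$; thus $x\otimes ym=xy^p\otimes m$ in
$F(M)$. An \emph{$F_A$-module} is an $A$-module $\M$ with an isomorphism
$\theta\colon\M\to F(\M)$. A linear map $\beta\colon M\to F(M)$ is a
\emph{generating morphism} of $\M$ if $\M$ is the direct limit of
\[
M\xrightarrow{\ \beta\ }F(M)\xrightarrow{F(\beta)}F^2(M)
\xrightarrow{F^2(\beta)}\cdots
\]
and the canonical maps $\iota_n\colon F^n(M)\to\M$ satisfy
$\theta\circ\iota_{n+1}=F(\iota_n)$. We call $\M$ \emph{$F_A$-finite} if it has a
generating morphism, not necessarily injective, with $M$ finitely generated.
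\end{para}

\begin{para}\label{koszul}\textbf{Koszul homology.}
Let $\bz=z_1,\ldots,z_r$ be elements of a Noetherian ring $A$ and let $N$ be an
$A$-module. The Koszul complex is $K(\bz;N)=\bigoplus_I Ne_I$. Here $I$ runs over
the subsets of $\{1,\ldots,r\}$, the symbol $e_I$ has homological degree $|I|$, and
\[
\partial(ne_I)=\sum_{j\in I}\varepsilon(j,I)\,z_jn\,e_{I\setminus\{j\}},
\qquad \varepsilon(j,I)=(-1)^{\#\{l\in I\,:\,l<j\}}.
\]
Its homology $H_i(\bz;N)$ has the following properties.
\begin{enumerate}[\rm (a)]
\item It is killed by each $z_j$, since $e_j\wedge-$ is a homotopy from
multiplication by $z_j$ to zero. In particular it vanishes if some $z_j=1$.
\item It commutes with direct limits and with flat extension of scalars, since
these operations are exact.
\item It is finitely generated if $N$ is.
\end{enumerate}
\end{para}

\begin{para}\label{subring}\textbf{The subring $B$.}
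Let $B\subseteq R$ consist of the polynomials or series in which
$Y_1,\ldots,Y_r$ occur only with exponents divisible by $p$. Put
$\bY^p=Y_1^p,\ldots,Y_r^p$ and $\Lambda=\{0,\ldots,p-1\}^r$. Then:
\begin{enumerate}[\rm (a)]
\item The monomials $Y^a=Y_1^{a_1}\cdots Y_r^{a_r}$ with $a\in\Lambda$ form a
basis of $R$ over $B$.
\item The inclusion $B\subseteq R$ induces an isomorphism
$B/(\bY^p)B\cong\ov{R}$.
\item The Frobenius map of $R$ takes values in $B$, and the resulting homomorphism
$f\colon R\to B$, $x\mapsto x^p$, is flat.
\end{enumerate}
Only the flatness needs comment. By Kunz's theorem \cite[Theorem 2.1]{Kunz}, the
Frobenius map of a regular ring of characteristic $p$ is flat. So $R$ is a flat
module over itself through $p$-th powers. By (a), $B$ is a direct summand of this
module, and hence is flat too.
\end{para}

\section{Koszul homology and the Frobenius functor}

The whole proof rests on the lemma below. For $I\subseteq\{1,\ldots,r\}$ we write
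$Y_I=\prod_{j\in I}Y_j$.

\begin{lemma}\label{split}
For $a\in\Lambda$ let $\bz_a=z_{a,1},\ldots,z_{a,r}$, where $z_{a,j}=Y_j^p$ if
$a_j=0$ and $z_{a,j}=1$ otherwise. There is an isomorphism of complexes of
$B$-modules
\[
\bigoplus_{a\in\Lambda}K(\bz_a;B)\ \cong\ K(\bY;R).
\]
On the summand $K(\bz_0;B)=K(\bY^p;B)$ it sends $e_I$ to $Y_I^{p-1}e_I$.
\end{lemma}

\begin{proof}
Let $a-I\in\Lambda$ be obtained from $a$ by subtracting $1$, modulo $p$, from each
entry indexed by $I$. For fixed $I$ the map $a\mapsto a-I$ permutes $\Lambda$. So
by \ref{subring}(a) the elements $u_{a,I}=Y^{a-I}e_I$ form a $B$-basis of
$K(\bY;R)$. For $j\in I$, the exponent of $Y_j$ in $Y_j\,Y^{a-I}$ is $p$ if
$a_j=0$, and is $a_j$ otherwise. Thus
$Y_j\,Y^{a-I}=z_{a,j}\,Y^{a-(I\setminus\{j\})}$, and
\[
\partial u_{a,I}=\sum_{j\in I}\varepsilon(j,I)\,z_{a,j}\,u_{a,I\setminus\{j\}}.
\]
Hence for each $a$ the $u_{a,I}$ span a copy of $K(\bz_a;B)$. Finally,
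$u_{0,I}=Y_I^{p-1}e_I$.
\end{proof}

From this we obtain

\begin{proposition}\label{commute}
For every $R$-module $M$ there is an $\ov{R}$-linear isomorphism, natural in $M$,
\begin{align*}
\phi_M\colon F_{\ov{R}}\bigl(H_i(\bY;M)\bigr)&\longrightarrow
H_i\bigl(\bY;F_R(M)\bigr),\\
1\otimes\Bigl[\sum_I m_Ie_I\Bigr]&\longmapsto
\Bigl[\sum_I (Y_I^{p-1}\otimes m_I)\,e_I\Bigr].
\end{align*}
\end{proposition}

\begin{proof}
Write $B\otimes_f-$ for extension of scalars along $f$, and put $N=B\otimes_fM$.
Then $F_R(M)=R\otimes_BN$. We have natural $B$-linear isomorphisms
\[
F_{\ov{R}}\bigl(H_i(\bY;M)\bigr)\ \cong\ B\otimes_fH_i(\bY;M)\ \cong\
H_i(\bY^p;N)\ \cong\ H_i(\bY;R\otimes_BN).
\]
The first holds because $\bY$ kills $H_i(\bY;M)$, and the map
$\ov{R}\to B/(\bY^p)B\cong\ov{R}$ induced by $f$ is the Frobenius map of $\ov{R}$.
The second holds because $f$ is flat and $f(Y_j)=Y_j^p$. For the third, apply
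$-\otimes_BN$ to Lemma \ref{split}. If $a\neq0$ then $\bz_a$ contains $1$, so the
summand $K(\bz_a;N)$ has no homology by \ref{koszul}(a).

The composite is $\ov{R}$-linear since $B$ maps onto $\ov{R}$. The formula for it
is given by the last assertion of Lemma \ref{split}.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to pass to the direct limit.

\begin{proof}[Proof of Theorem \ref{main}]
Write $T=H_i(\bY;-)$, $F=F_R$ and $\ov{F}=F_{\ov{R}}$. Let
$\beta\colon M\to F(M)$ be a generating morphism of $(\M,\theta)$, with maps
$\iota_n$ as in \ref{F-mod}. By Proposition \ref{commute} we may set
\[
\ov{\theta}=\phi_{\M}^{-1}\circ T(\theta)\colon T\M\to\ov{F}T\M,
\qquad
\gamma=\phi_M^{-1}\circ T(\beta)\colon TM\to\ov{F}TM.
\]
As $\ov{\theta}$ is an isomorphism, $(T\M,\ov{\theta})$ is an $F_{\ov{R}}$-module.
We check that $\gamma$ generates it.

Define isomorphisms $\alpha_n\colon\ov{F}^nTM\to TF^nM$ by
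$\alpha_0=\mathrm{id}$ and $\alpha_{n+1}=\phi_{F^nM}\circ\ov{F}(\alpha_n)$. Then
\[
\alpha_{n+1}\circ\ov{F}^n(\gamma)=TF^n(\beta)\circ\alpha_n
\quad\text{for all } n\geq 0.
\]
For $n=0$ this is the definition of $\gamma$. To go from $n$ to $n+1$, apply
$\ov{F}$, compose with $\phi_{F^{n+1}M}$ and use the naturality of $\phi$. Since
$T$ commutes with direct limits, the maps $\lambda_n=T(\iota_n)\circ\alpha_n$
therefore make $T\M$ the direct limit of
\[
TM\xrightarrow{\ \gamma\ }\ov{F}TM\xrightarrow{\ov{F}(\gamma)}\ov{F}^2TM
\longrightarrow\cdots.
\]
By naturality again,
\[
\ov{\theta}\circ\lambda_{n+1}
=\phi_{\M}^{-1}\circ TF(\iota_n)\circ\phi_{F^nM}\circ\ov{F}(\alpha_n)
=\ov{F}(\lambda_n).
\]
So $\gamma$ is a generating morphism of $T\M$. If $\M$ is $F_R$-finite we can take
$M$ finitely generated. Then $TM$ is a finitely generated $\ov{R}$-module, and
$T\M$ is $F_{\ov{R}}$-finite.
\end{proof}

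\begin{remark}
The structure $\ov{\theta}$ does not depend on $\beta$, and is easy to write down.
For an $F$-module put $\Phi(m)=\theta^{-1}(1\otimes m)$. A linear map between
$F$-modules is a morphism exactly when it commutes with $\Phi$. On $H_i(\bY;\M)$
we have
\[
\Phi\Bigl[\sum_I m_Ie_I\Bigr]=\Bigl[\sum_I Y_I^{p-1}\Phi(m_I)\,e_I\Bigr].
\]
For example, in the exact sequence
\[
0\to H_0(Y_2;H_1(Y_1;\M))\to H_1(Y_1,Y_2;\M)\to H_1(Y_2;H_0(Y_1;\M))\to0
\]
the maps are induced by the inclusion of $\M e_1$ and the projection onto
$\M e_2$. Give the outer terms their $F$-module structures by applying Theorem
\ref{main} twice. The formula shows that both maps commute with $\Phi$, so this is
a sequence of $F$-modules. For the rings and variables considered here, this
settles the point left open in \cite[Remark 4.5]{P}.
\end{remark}

\section{Proof of Corollaries \ref{cor-dim} and \ref{cor-graded}}

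In both corollaries we have $\ov{R}=k$. We begin with the bound on dimensions.

\begin{proof}[Proof of Corollary \ref{cor-dim}]
The space $U=H_i(\bY;M)$ has finite dimension $b$, by \ref{koszul}(c). By Theorem
\ref{main}, $H_i(\bY;\M)$ is a direct limit of the spaces $F_k^n(U)$, each of
dimension $b$. Any $b+1$ elements of the limit come from one of these spaces, and
so are linearly dependent.
\end{proof}

We finish with the graded case.

\begin{proof}[Proof of Corollary \ref{cor-graded}]
As usual $e_I$ has degree $|I|$, and a Frobenius pullback is graded by
$\deg(x\otimes m)=\deg x+p\deg m$. To say that $\M$ is a graded $F_R$-module means
that $\theta$ preserves degrees. Put $V=H_i(\bY;\M)$. If $v=[\sum m_Ie_I]$ has
degree $n$, with each $m_I$ of degree $n-i$, then $\phi_{\M}(1\otimes v)$ has degree
\[
(p-1)i+p(n-i)+i=pn=\deg(1\otimes v).
\]
So the isomorphism $\phi_{\M}^{-1}\circ H_i(\bY;\theta)\colon V\to F_k(V)$
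preserves degrees. The set $D=\{n\in\Z\mid V_n\neq0\}$ therefore satisfies $D=pD$.
Its elements are divisible by every power of $p$, and so $D\subseteq\{0\}$.
\end{proof}

\end{document}
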